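\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\KK}{\mathrm{K3}^{[2]}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hyperk\"ahler fourfolds without atomic Lagrangians}

\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
We prove that a very general polarized hyperk\"ahler fourfold of type
$\KK$ and degree $2d$ contains no atomic Lagrangian surface unless $d$
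is a square or three times a square. It contains a smooth Lagrangian
surface whose canonical bundle is numerically the restriction of a line
bundle if and only if it is a double EPW sextic or the variety of lines
of a cubic fourfold. We also find the exact threshold for existence in
terms of the Picard number. Every projective fourfold of type $\KK$ and
Picard number at least five contains an atomic Lagrangian, and for each
smaller Picard number there is one that does not.
\end{quote}}

\section{Introduction}

Let $X$ be a compact hyperk\"ahler manifold. A connected Lagrangian
submanifold $L\subset X$ is called {\bf atomic} if the restriction map
$H^2(X;\Q)\to H^2(L;\Q)$ has rank one and its image contains $c_1(L)$.
Beckmann \cite[Theorem 1.8]{Bec} showed that this is equivalent to the
atomicity of the sheaf $\mathcal O_L$, a condition on its Mukai vector
that was also studied by Markman \cite{Mar24}. Atomic Lagrangians are a
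basic source of sheaves that behave like sheaves on a K3 surface; see
\cite{Bot,GL} and the survey \cite{BMS}. Every smooth curve on a K3
surface is atomic, so it is natural to ask whether every projective
hyperk\"ahler manifold contains an atomic Lagrangian. A related
conjecture, recorded by Amerik and Campana \cite[\S4]{AC}, who learned
it from Macr\`i, says that every projective hyperk\"ahler manifold is
covered by Lagrangian submanifolds.

We answer the question in the negative, already for fourfolds of type
$\KK$. An atomic Lagrangian in such a fourfold determines a primitive
class of Beauville--Bogomolov square $2d$. We show that $d$ is $0$,
$-5$, $k^2$ or $3k^2$, with congruence conditions on the prime factors
of $k$ (Theorem \ref{main}). In Picard number one this rules out all
degrees outside a set of density zero, and in particular it rules out
the very general Debarre--Voisin and Iliev--Ranestad fourfolds
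(Corollary \ref{degrees}). If $c_1(L)$ is required to be an integer
multiple of the polarization, we get a complete answer: exactly two
families occur, the double EPW sextics and the varieties of lines of
cubic fourfolds (Theorem \ref{classical}). Finally, we prove that a
given Picard number forces the existence of an atomic Lagrangian if and
only if it is at least five (Theorem \ref{threshold}).

These results fall short of deciding the covering conjecture, because
they do not exclude smooth Lagrangians that are not atomic. What we can
say about those is in Section \ref{sec:rest}.

The starting point is to compute the class of $L$ from the Fujiki
relations and compare its square with the Euler characteristic. Hassett
and Tschinkel used this method for planes \cite{HT}. For related
computations with other Lagrangian surfaces, see Ferretti \cite{Fer},
Mboro \cite{Mbo}, Bottini \cite{Bot} and \cite{BMS}. We claim no novelty
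for the identities of Section \ref{sec:class}, which we prove for
completeness. Our contribution is to solve them together with the
integrality conditions, and to draw the consequences above.

\section{The class of a Lagrangian surface}\label{sec:class}

From now on, $X$ is a hyperk\"ahler fourfold of type $\KK$, with
symplectic form $\sigma$ and Beauville--Bogomolov form $q$. We write
$c_2=c_2(X)$. We use the following standard facts
\cite{Bea83,OG08,HT}. The lattice $H^2(X;\Z)$ is the orthogonal sum of
the K3 lattice and $\Z\delta$, where $q(\delta)=-2$. The cup product
$\Sym^2H^2(X;\Q)\to H^4(X;\Q)$ is an isomorphism. For
$h,x,y\in H^2(X;\Q)$,
\begin{equation}\label{fujiki}
\int_X h^2xy=q(h)q(x,y)+2q(h,x)q(h,y),\qquad
\int_X c_2\,xy=30\,q(x,y),\qquad \int_X c_2^2=828.
\end{equation}

Let $h\in H^2(X;\Z)$ be primitive, and write $q(h)=2d$. Its
{\bf divisibility} $\gamma$ is the positive generator of
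$q(h,H^2(X;\Z))$, and equals $1$ or $2$. If $\gamma=2$, then
$h=2a+b\delta$ with $a$ in the K3 lattice and $b$ odd, so that
$d=2q(a)-b^2$. Since the K3 lattice is even,
\begin{equation}\label{div2}
\gamma=2\quad\Longrightarrow\quad d\equiv3\pmod 4.
\end{equation}

Let $i:L\to X$ be the inclusion of a smooth compact connected Lagrangian
surface, and suppose that $i^*:H^2(X;\Q)\to H^2(L;\Q)$ has rank one. The
image of $H^2(X;\Z)$ in $H^2(L;\Q)$ is then infinite cyclic. Let $\ell$
be the generator of which the K\"ahler classes of $X$ restrict to
positive multiples, and put
$$m:=\int_L\ell^2\in\Z_{>0}.$$
The coefficient of $\ell$ in $i^*x$ is a primitive linear form on
$H^2(X;\Z)$. Hence there is a unique primitive class $h$ such that
\begin{equation}\label{restriction}
i^*x=\frac{q(h,x)}{\gamma}\,\ell\qquad\text{for all }x\in H^2(X;\mathbf C),
\end{equation}
where $\gamma$ is the divisibility of $h$. Since $i^*\sigma=0$, we have
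$h\in\NS(X)$. Writing $q(h)=2d$, we call $(d,\gamma)$ the {\bf type} of
$L$. Define a rational number $u$ by
\begin{equation}\label{u}
5\gamma^2u=4dm.
\end{equation}

\begin{lemma}\label{class}
We have
$$[L]=\frac{m}{2\gamma^2}\Big(h^2-\frac d{15}\,c_2\Big),\qquad
\int_X c_2\,[L]=3u,\qquad \int_X[L]^2=3u^2.$$
\end{lemma}

\begin{proof}
By \eqref{fujiki} and \eqref{restriction}, both sides of the first
formula pair with $xy$ to give $m\,q(h,x)q(h,y)/\gamma^2$. The products
$xy$ span $H^4(X;\Q)$, so the formula follows from Poincar\'e duality.
Next,
$$\int_Xc_2\,[L]=\frac m{2\gamma^2}\Big(60d-\frac{828\,d}{15}\Big)
=\frac{12dm}{5\gamma^2}=3u.$$
Finally, $\int_Xh^2[L]=4d^2m/\gamma^2=5du$, and therefore
$$\int_X[L]^2=\frac m{2\gamma^2}\Big(5du-\frac{du}5\Big)
=\frac{12dm}{5\gamma^2}\,u=3u^2.\qedhere$$
\end{proof}

Let $K\in H^2(L;\Q)$ be the canonical class of $L$, and let $e(L)$ be
its topological Euler characteristic.

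\begin{proposition}\label{chern}
We have
$$e(L)=3u^2,\qquad K^2=3u(2u-1),\qquad \chi(\mathcal O_L)=\frac{u(3u-1)}4.$$
The number $u$ is an integer, congruent to $0$ or $3$ modulo $4$, and
$d$ divides $5u$. If $\gamma=1$, then $4$ divides $u$.
\end{proposition}

\begin{proof}
The symplectic form identifies the normal bundle of $L$ with
$\Omega^1_L$. The self-intersection formula thus gives
$e(L)=\int_X[L]^2=3u^2$. The Whitney formula gives
$i^*c(T_X)=c(T_L)c(\Omega^1_L)$, so $2e(L)-K^2=\int_Xc_2\,[L]=3u$. This
proves the formula for $K^2$, and the formula for $\chi(\mathcal O_L)$
follows from Noether's formula.

The signature of $L$ is $(K^2-2e(L))/3=-u$, so $u$ is an integer. The
integrality of $\chi(\mathcal O_L)$ then forces $u\equiv0$ or $3$ modulo
$4$. The remaining assertions follow from \eqref{u}, which reads
$5u=4dm$ if $\gamma=1$ and $5u=dm$ if $\gamma=2$.
\end{proof}

\section{The main theorem}

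We keep the notation of Section \ref{sec:class}.

\begin{theorem}\label{main}
Let $L\subset X$ be an atomic Lagrangian of type $(d,\gamma)$. Then one
of the following holds.
\begin{enumerate}
\item[\rm(a)] $d=0$.
\item[\rm(b)] $(d,\gamma)=(-5,2)$.
\item[\rm(c)] $(d,\gamma)=(k^2,1)$ for a positive integer $k$, all of
whose prime factors are congruent to $1,2,4$ or $8$ modulo $15$. There
is an integer $s$ prime to $k$ such that
$$2u-1=15s^2\qquad\text{and}\qquad K=\frac{3s}k\,i^*h.$$
\item[\rm(d)] $(d,\gamma)=(3k^2,2)$ for a positive integer $k$, all of
whose prime factors are congruent to $1,3,7$ or $9$ modulo $20$. There
is an integer $s$ prime to $k$ such that
$$2u-1=5s^2\qquad\text{and}\qquad K=\frac{s}k\,i^*h.$$
\end{enumerate}
\end{theorem}

Since $11$ satisfies neither congruence condition, we obtain the
following consequence, which will be used in Section \ref{sec:higher}.

\begin{corollary}\label{eleven}
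If $L$ is atomic and $11$ divides $d$, then $d=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $d\ne0$. By \eqref{u}, the integer $u$ is nonzero and has
the same sign as $d$. By \eqref{restriction} we have $i^*h\ne0$, so
atomicity means that $K=t\,i^*h$ for some $t\in\Q$. Squaring this and
using $\int_L(i^*h)^2=5du$, we get $5du\,t^2=3u(2u-1)$. Thus
\begin{equation}\label{square}
t^2=\frac{3(2u-1)}{5d},\qquad\text{and so}\qquad
15\,d\,(2u-1)\ \text{ is a perfect square}.
\end{equation}
By Proposition \ref{chern}, there are two possibilities modulo $8$:
\begin{equation}\label{mod8}
\text{$u$ is even and }2u-1\equiv7,\qquad\text{or}\qquad
\text{$u$ is odd and }2u-1\equiv5.
\end{equation}

Suppose first that $d>0$. Since $d$ divides $5u$, no prime other than
$5$ divides both $d$ and $2u-1$. By \eqref{square}, every prime other
than $3$ and $5$ therefore occurs to an even power in each of them. So
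we may write
$$d=ak^2,\qquad 2u-1=bs^2,$$
where $a$ and $b$ are positive divisors of $15$, $k>0$, and $s$ has the
sign of $t$. The number $15ab$ is a square, so $ab=15$. As $s$ is odd,
$b\equiv2u-1$ modulo $8$. Hence \eqref{mod8} leaves two cases:
$$(a,b)=(1,15)\text{ with $u$ even},\qquad\text{or}\qquad
(a,b)=(3,5)\text{ with $u$ odd}.$$
In the first case $d$ is a square, so $\gamma=1$ by \eqref{div2}. In the
second case $u$ is odd, so $\gamma=2$ by Proposition \ref{chern}. The
values $t=3s/k$ and $t=s/k$ follow from \eqref{square}.

In both cases $5$ divides $2u-1$, and hence does not divide $u$. Since
$k^2$ divides $5u$, it follows that $5$ does not divide $k$, and that
$k$ divides $u$. Thus
$$bs^2\equiv-1\pmod k.$$
In particular, $k$ is prime to $bs$, and $-b\equiv(bs)^2$ is a nonzero
square modulo every prime $p$ dividing $k$. For odd $p$, quadratic
reciprocity turns this into the congruences in (c) and (d). The prime
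$2$ is allowed in (c), and it cannot divide $k$ in (d) because $u$ is
odd.

Now suppose that $d<0$. We use two known results. First, by Voisin
\cite{Voi}, a compact Lagrangian submanifold $L$ follows every small
deformation of $X$ along which the class of the symplectic form remains
in the kernel of $i^*$. In our case these are the deformations along
which $h$ remains of type $(1,1)$. Passing to a very general such
deformation does not change $d$, $\gamma$ or \eqref{restriction}, so we
may assume that $\NS(X)=\Z h$.

Second, the K\"ahler cone of any fourfold of type $\KK$ is a connected
component of the complement, in the positive cone, of the hyperplanes
$w^\perp$. Here $w$ runs over the classes in $\NS(X)$ that have square
$-2$, or square $-10$ and divisibility $2$ \cite{Mon}.

Since $q(h)<0$, the hyperplane $h^\perp$ meets the positive cone. It
does not meet the K\"ahler cone, because its elements restrict to zero
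on $L$. The two cones therefore differ, and so $\NS(X)$ contains a class
$w$ as above. Such a class is primitive, hence $w=\pm h$. Thus $d=-1$ or
$(d,\gamma)=(-5,2)$. If $d=-1$, then $15d(2u-1)\equiv2u-1$ modulo $8$,
which is not a square by \eqref{mod8}. This contradicts \eqref{square},
so we are in case (b).
\end{proof}

\begin{example}\label{examples}
All four cases occur. A smooth fiber of a Lagrangian fibration gives
(a), and a plane $\PP^2\subset X$ gives (b), with $u=-1$ \cite{HT}.

A general polarized fourfold with $(d,\gamma)=(1,1)$ is a double EPW
sextic \cite{OG06}. The fixed locus of its covering involution is a
smooth connected Lagrangian surface with $K=3\,i^*h$, $K^2=360$ and
$e=192$ \cite{Fer,Bea11}. This is case (c), with $k=s=1$ and $u=8$.

A general polarized fourfold with $(d,\gamma)=(3,2)$ is the variety of
lines of a cubic fourfold \cite{BD}. The lines in a smooth hyperplane
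section of the cubic form a smooth connected Lagrangian surface
\cite{Voi}, with $K=i^*h$, $K^2=45$ and $e=27$ \cite{CG}. This is case
(d), with $k=s=1$ and $u=3$.
\end{example}

\section{The case of Picard number one}\label{sec:one}

In this section $X$ is projective and $\NS(X)$ is generated by an ample
class $H$, of square $2d$ and divisibility $\gamma$. This holds for the
very general member of each moduli space of polarized fourfolds of type
$\KK$.

\begin{lemma}\label{rankone}
For every smooth connected Lagrangian surface $L\subset X$, the
restriction map on $H^2$ has rank one, and $h=H$.
\end{lemma}

\begin{proof}
The kernel of $i^*$ is a rational subspace of $H^2(X;\Q)$ whose
complexification contains $\sigma$. Its orthogonal complement is
therefore contained in $\NS(X)_\Q=\Q H$. Since $i^*H$ is ample, the
kernel is exactly $H^\perp$, and $h=\pm H$. The sign is fixed by
\eqref{restriction}.
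\end{proof}

Together with Theorem \ref{main}, this gives the following.

\begin{corollary}\label{degrees}
If $X$ contains an atomic Lagrangian, then $(d,\gamma)$ is as in case
{\rm(c)} or {\rm(d)} of Theorem \ref{main}. In particular, fewer than
$2\sqrt N$ values $d\le N$ can occur, and the only candidates with
$d\le100$ are $1,3,4,16,27$ and $64$.
\end{corollary}

For example, the very general Debarre--Voisin fourfold \cite{DV} has
$d=11$, and the very general Iliev--Ranestad fourfold \cite{IR} has
$d=19$. Neither contains an atomic Lagrangian.

We call a smooth connected surface $L\subset X$ {\bf subcanonical} if
its canonical bundle is numerically equivalent to the restriction of a
line bundle on $X$.

\begin{theorem}\label{classical}
If $X$ contains a subcanonical Lagrangian surface, then $(d,\gamma)$ is
$(1,1)$ or $(3,2)$. Thus a very general polarized fourfold of type $\KK$
contains a subcanonical Lagrangian surface if and only if it is a double
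EPW sextic or the variety of lines of a cubic fourfold.
\end{theorem}

\begin{proof}
By Lemma \ref{rankone}, a subcanonical Lagrangian is atomic, and
$K=t\,i^*h$ with $t\in\Z$. In case (c) of Theorem \ref{main} we have
$t=3s/k$ with $k$ prime to $3s$. In case (d) we have $t=s/k$ with $k$
prime to $s$. So $k=1$ in both cases. The converse is Example
\ref{examples}.
\end{proof}

\begin{corollary}
If a section of a rank two vector bundle on $X$ vanishes transversally
along a nonempty Lagrangian surface, then $(d,\gamma)$ is $(1,1)$ or
$(3,2)$.
\end{corollary}

\begin{proof}
By adjunction, the canonical bundle of each component of the zero locus
is the restriction of the determinant of the bundle.
\end{proof}

\section{The case of higher Picard number}\label{sec:higher}

\begin{theorem}\label{threshold}
Every projective fourfold of type $\KK$ and Picard number at least $5$
contains an atomic Lagrangian. For each $\rho\in\{1,2,3,4\}$, there is a
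projective fourfold of type $\KK$ and Picard number $\rho$ that contains
none.
\end{theorem}

\begin{proof}
Suppose that $X$ is projective of Picard number at least $5$. By Meyer's
theorem, $\NS(X)$ contains a nonzero isotropic class. By results of
Markman and Matsushita \cite{Mar14,Mat}, a projective manifold of type
$\mathrm{K3}^{[n]}$ with such a class is birational to a projective
hyperk\"ahler manifold $X'$ that admits a Lagrangian fibration. By
Wierzba and Wi\'sniewski \cite{WW}, every birational map between smooth
projective symplectic fourfolds is a composition of Mukai flops. Hence
either $X$ contains a plane, or $X\cong X'$.

A plane is Lagrangian because it has no holomorphic $2$-forms, and it is
atomic because its second Betti number is $1$.

If instead $X$ has a Lagrangian fibration, let $L$ be a smooth fiber and
let $f$ be the pullback of an ample class on the base. Then $L$ is an
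abelian surface, $q(f)=0$, and $[L]$ is a positive multiple of $f^2$.
Let $x\in f^\perp$ be a rational class. Since $i^*\sigma=0$, the class
$i^*x$ has type $(1,1)$. By \eqref{fujiki}, it has square zero and is
orthogonal to the restriction of an ample class. So $i^*x=0$ by the
Hodge index theorem. The restriction map thus has rank one, and $L$ is
atomic because $c_1(L)=0$.

For the second statement, fix $\rho\le4$, and let $N$ be the lattice
$\Z^\rho$ with the quadratic form
$$q(x)=22\,(7x_1^2-x_2^2-\dots-x_\rho^2).$$
It is even, of signature $(1,\rho-1)$. It has no nonzero isotropic
vector, since for $x_1\neq0$ the number $7x_1^2$ has the form
$4^a(8b+7)$ and is not a sum of three squares.

Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ embeds
primitively in the K3 lattice \cite{Mor}. Hence $N$ embeds primitively
in the lattice of type $\KK$. Choose a very general period orthogonal to
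$N$. By the surjectivity of the period map and the projectivity
criterion \cite{Huy}, it is the period of a projective fourfold $X$ with
$\NS(X)\cong N$. Every nonzero $h\in\NS(X)$ has $q(h)=2d$ with $d$ a
nonzero multiple of $11$. By Corollary \ref{eleven}, $X$ contains no
atomic Lagrangian.
\end{proof}

\section{Lagrangians that are not atomic}\label{sec:rest}

We close with what the argument gives for arbitrary smooth Lagrangians,
and with the cases that it leaves open.

\begin{proposition}
Let $X$ be as in Section \ref{sec:one}, and let $L\subset X$ be a smooth
connected Lagrangian surface. Then $L$ is of general type and
$e(L)\ge3d^2/25$. Unless $(d,\gamma)$ is as in case {\rm(c)} or {\rm(d)}
of Theorem \ref{main}, the classes $K$ and $i^*H$ are linearly
independent, so that $L$ has Picard number at least $2$.
\end{proposition}

\begin{proof}
By Lemma \ref{rankone} and Proposition \ref{chern}, we have $u\ge3$ and
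$u\ge d/5$. This gives the bound on $e(L)=3u^2$. It also gives $K^2>0$
and $\chi(\mathcal O_L)\ge6$, so $L$ is of general type by the
classification of surfaces. The last assertion is Corollary
\ref{degrees}.
\end{proof}

\begin{remark}
We do not know whether cases (c) and (d) of Theorem \ref{main} occur
with $k>1$, nor whether the excluded degrees contain smooth Lagrangians
that are not atomic. If the covering conjecture of \cite{AC} holds with
smooth members, then in those degrees they must all be of this
non-atomic kind.
\end{remark}

\begin{remark}
It is essential that $L$ be embedded. For an immersed Lagrangian with
$\nu$ transverse double points, the formula of Proposition \ref{chern}
becomes $K^2=3u(2u-1)-4\nu$, and \eqref{square} no longer follows.
Immersed atomic Lagrangians are constructed in \cite{GL}.
\end{remark}

\end{document}
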